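\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\bz}{\mathbb{Z}}
\newcommand{\br}{\mathbb{R}}
\newcommand{\bc}{\mathbb{C}}
\newcommand{\bt}{\mathbb{T}}
\newcommand{\bn}{\mathbb{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\ind}{\operatorname{ind}}

\begin{document}
\title[Block cycles and self-replicating spectra]{Block cycles, Ruelle operators,\\ and self-replicating spectra of fractal measures}
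\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(R,B,L)$ be a Hadamard triple in $\br^d$, with self-affine measure $\mu$ and weight function $W$. Dutkay and Jorgensen proved that the $W$-cycles of the dual iterated function system generate a Fourier basis of $L^2(\mu)$ if the zeroes of $W$ satisfy a transversality condition. We remove this hypothesis in two ways. (1) We replace it by a necessary and sufficient condition, which is checked on finitely many finite graphs attached to partitions of the digits. The same graphs count the continuous harmonic functions of the Ruelle operator. (2) For every triple, we construct a dual digit set $L'$ such that finitely many cycles of its system generate a spectrum $\Lambda=R^t\Lambda+L'$. The $W$-cycles of $L'$ alone suffice whenever $\mu$ has an integer spectrum.

A planar example shows that the change from $L$ to $L'$ cannot be avoided.
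\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

A recursively built basis is useful because a finite amount of data determines it. For a multiresolution wavelet these data are the masking coefficients, and the tests of Cohen and Lawton decide whether the recursion gives an orthonormal system \cite{Dau92}. Jorgensen and Pedersen \cite{JoPe98} discovered that some fractal measures have Fourier bases of a similar recursive kind. Here the data are an expansive matrix $R$ and two digit sets $B$ and $L$, tied together by a complex Hadamard matrix. The pair $(R,B)$ defines a measure $\mu$, and the frequencies are produced by the rule $\lambda\mapsto S\lambda+l$, where $S=R^t$ and $l\in L$.

The recursion needs initial values. In \cite[Theorem 8.4]{DuJo06}, Dutkay and Jorgensen took them from the $W$-cycles, the cycles of the dual iterated function system (IFS) on which a natural weight $W$ equals $1$. They showed that the resulting set $\Lambda_W(L)$ is a \emph{spectrum} of $\mu$, i.e., that its exponentials form an orthonormal basis (ONB) of $L^2(\mu)$, provided $W$ satisfies a condition (TZ) of transversality of the zeroes. This extended a theorem of \L aba and Wang on the line \cite{LaWa02}. They also showed that $\Lambda_W(L)$ may be incomplete in the plane.

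Later work relies on the description of invariant sets by Cerveau, Conze and Raugi \cite{CCR96}. Spectra were constructed under a reducibility condition in \cite{DuJo07}. The set $\Lambda_W(L)$ is known to be a spectrum if every minimal compact invariant set is a $W$-cycle, which is automatic for $d=1$; see \cite{DuLa17,DLW16}. Dutkay, Haussermann and Lai \cite{DHL19} proved that $\mu$ always has some spectrum. Their construction corrects the frequencies at infinitely many scales, and does not retain the recursion. On the line, An, Fu and Jiang \cite{AFJ26} have recently characterized and constructed self-replicating spectra for product-form triples.

We answer two questions in all dimensions.

(1) \emph{When is $\Lambda_W(L)$ a spectrum?} To each partition of the digits we attach finitely many unions of parallel affine subspaces, which we call block cycles. The $W$-cycles come from the partition with one block. Theorem \ref{thcriterion} says that $\Lambda_W(L)$ is a spectrum if and only if every block cycle (of an explicit iterate) contains a $W$-cycle. This is a finite test, and it contains the theorem of \cite{DuJo06}. Theorem \ref{thharmonic} counts the continuous harmonic functions in the same terms.

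(2) \emph{Does the recursion always produce a spectrum, from suitable initial values?} For a prescribed $L$ it does not: in Example \ref{exno}, no spectrum even satisfies $S\Lambda+L\subset\Lambda$. But $\mu$ does not depend on $L$, and Theorem \ref{thmain} shows that the answer is yes for a suitable dual digit set $L'$. No hypothesis is needed, and $R$ and $B$ are unchanged; in particular $R$ is not replaced by a power. Moreover, the conclusion of \cite[Theorem 8.4]{DuJo06} holds word for word for some $L'$ exactly when $\mu$ has an integer spectrum (Corollary \ref{corinteger}).

Several ideas are borrowed. That analytic invariant sets lead to affine subspaces is the theme of \cite{CCR96}; we prove the form we need directly. Splitting off tiles in the fibers goes back to Lagarias and Wang \cite{LaWa97} and to \cite{DHL19}. The isometries of Section \ref{Setup} are from \cite{DuJo12}, and the link between harmonic functions and minimal invariant sets is from \cite{CoRa90}.

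\section{Definitions and background}

We write $e(t)=e^{2\pi it}$ and $\bt^d=\br^d/\bz^d$. For a subspace $U\subset\br^d$ we put $U_\bz=U\cap\bz^d$, and $U$ is \emph{rational} if $U_\bz$ spans it.

\begin{definition}\label{deftriple}
A \emph{triple} $(R,B,L)$ consists of an expansive integer $d\times d$ matrix $R$ and sets $B,L\subset\bz^d$ of the same finite cardinality $N$, such that $0\in B$, the vectors $R^nb$ ($n\geq0$, $b\in B$) generate $\bz^d$, and the matrix $N^{-1/2}(e(R^{-1}b\cdot l))_{b\in B,l\in L}$ is unitary. We call $L$ a \emph{dual digit set} for $(R,B)$. We do not require $0\in L$.
\end{definition}

Put $S=R^t$. The elements of $B$ are incongruent modulo $R\bz^d$, and those of $L$ modulo $S\bz^d$. A dual digit set remains one if it is translated by an integer vector, or if its elements are changed modulo $S\bz^d$.

Give $\Omega=B^{\bn}$ the uniform Bernoulli measure, and let $\sigma$ be the shift. The measure $\mu$ is the distribution of $\pi(\omega)=\sum_{k\geq1}R^{-k}\omega_k$. Set
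$$m(z)=\frac1N\sum_{b\in B}e(-b\cdot z),\qquad W=|m|^2,\qquad \tau_lz=S^{-1}(z+l).$$
For a word $w=w_0\dots w_{n-1}\in L^n$ put $l_w=\sum_jS^jw_j$ and $\tau_w=\tau_{w_{n-1}}\cdots\tau_{w_0}$, so that $\tau_wz=S^{-n}(z+l_w)$. We use a norm in which the $\tau_l$ are contractions, and denote their attractor by $X_L$. The $n$-th \emph{iterate} $(R^n,B^{(n)},L^{(n)})$, where $B^{(n)}=B+RB+\dots+R^{n-1}B$ and $L^{(n)}=\{l_w\mid w\in L^n\}$, is a triple with the same measure.

We call $R$ \emph{nondegenerate} if no quotient of two distinct eigenvalues is a root of unity. Throughout, $p$ is a positive integer such that $R^p$ is nondegenerate; the least common multiple of the orders of the roots of unity that occur will do. Then $R^p$ is a polynomial in each of its positive powers. So a subspace invariant under some power of $R$ is invariant under $R^p$, and likewise for $S$.

\subsection{Cycles}
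If $\tau_wx=x$ for a non-empty word $w$, the points $x$, $\tau_{w_0}x$, $\tau_{w_1}\tau_{w_0}x,\dots$ form a \emph{cycle}. It is a $W$\emph{-cycle} if $W=1$ on it. The set \emph{generated} by a family of cycles is the smallest set $\Lambda$ that contains $-C$ for each $C$ in the family and satisfies $S\Lambda+L\subset\Lambda$. It consists of the points $-x$ such that some $\tau_wx$ lies on one of the cycles, and it satisfies $\Lambda=S\Lambda+L$. Let $\Lambda_W(L)$ be the set generated by all $W$-cycles.

Call $c\in\br^d$, or its class in $\bt^d$, \emph{periodic} if $S^qc\equiv c$ modulo $\bz^d$ for some $q\geq1$. The periodic classes form a group on which $S$ is bijective. For any finite $L\subset\bz^d$ put
$$\cE(L)=\{x\mid \tau_wx\text{ lies on a cycle for some }w\},\qquad E_c(L)=\cE(L)\cap(c+\bz^d).$$
Since $S\tau_lx\equiv x$, all points of $\cE(L)$ are periodic. Choosing preperiods and periods of common lengths, and adding words letter by letter, we get
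\begin{equation}\label{eqadd}
\cE(L_1)+\cE(L_2)\subset\cE(L_1+L_2).
\end{equation}

\begin{lemma}\label{lemcycles}
Let $(R,B,L)$ be a triple.
\begin{enumerate}
\item[(i)] For $x\in\cE(L)$ there is exactly one $l\in L$ with $\tau_lx\in\cE(L)$.
\item[(ii)] If $F\subset\bt^d$ is finite and $SF=F$, then $F+\bz^d$ contains finitely many cycles, and they generate $-\bigcup_{c\in F}E_c(L)$. The $W$-cycles are the cycles in $\bz^d$, so $\Lambda_W(L)=-E_0(L)$.
\item[(iii)] If $S^qc\equiv c$, then $E_c(L)-c$ is the set $E_0$ of $(R^q,B^{(q)},L^{(q)}+c-S^qc)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Some $\tau_lx$ lies in $\cE(L)$. Its class is the only periodic preimage under $S$ of the class of $x$, and this determines $l$. This proves (i), and also the first statement in (ii), since cycles lie in the compact set $X_L$. On a $W$-cycle we have $b\cdot x\in\bz$ for all $b\in B$. The cycle is $S$-invariant modulo $\bz^d$, so $R^nb\cdot x\in\bz$ for all $n$, and $x\in\bz^d$. Conversely $W=1$ on $\bz^d$.

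A point of $c+\bz^d$ lies in $\cE(L)$ if and only if it starts an infinite path that returns to $c+\bz^d$ every $q$ steps. Necessity follows from the proof of (i), and sufficiency holds because a bounded sequence in $c+\bz^d$ repeats. Translation by $-c$ gives (iii).
\end{proof}

\subsection{Regular subspaces}
Let $\cH=L^2(\Omega)$, and $f_z(\omega)=e(-z\cdot\pi(\omega))$ for $z\in\bc^d$. For $E\subset\br^d$, let $\cH(E)$ be the closed span of $\{f_x\mid x\in E\}$.

For a subspace $U$, the sets $B\cap(b+U)$, $b\in B$, are the $U$\emph{-blocks}. A rational $R$-invariant subspace $U$ is \emph{regular} if, for $b,b'\in B$, the relation $b-b'\in U+R\bz^d$ implies $b-b'\in U$. In this case, reducing modulo $R$ repeatedly, we find
\begin{equation}\label{eqdigits}
\sum_{j<n}R^j(b_j-b_j')\in U\iff b_j-b_j'\in U\text{ for all }j<n\qquad(b_j,b'_j\in B).
\end{equation}
The next lemma is the no-overlap property of \cite{DHL19}. We include a short proof.

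\begin{lemma}\label{lemoverlap}
If $U$ is regular, $\cH(U^\perp)$ consists of all functions in $\cH$ that depend only on the sequence of $U$-blocks of $\omega$. In particular $L^2(\mu)=\cH(\br^d)=\cH$.
\end{lemma}

\begin{proof}
Let $\eta$ be the sequence of blocks, and $\bar\pi(\eta)=\pi(\omega)+U$. By Stone--Weierstrass, $\cH(U^\perp)$ consists of the functions of $\bar\pi(\eta)$. So it suffices to prove that $D(\eta)=\#\bar\pi^{-1}(\bar\pi(\eta))$ equals $1$ a.e. If $\bar\pi(\eta)=x$, then $\sum_{k\leq n}R^{n-k}\eta_k$ is a lattice point of $\br^d/U$ within a fixed distance of $R^nx$, and it determines $\eta_1,\dots,\eta_n$ by \eqref{eqdigits}. Hence $D$ is bounded. Now $D(\eta)\geq D(\sigma\eta)$, with equality if and only if every preimage of $\bar\pi(\eta)$ begins with $\eta_1$. The two sides have the same integral, so equality holds a.e. Applying this to all shifts of $\eta$ gives $D=1$ a.e.
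\end{proof}

\begin{remark}\label{remgeneral}
In \cite[Theorem 8.4]{DuJo06} the data $R,B,L$ are real, with $0\in B\cap L$ and $R^nb\cdot l\in\bz$ for $n\geq0$. This reduces to Definition \ref{deftriple}. Let $H_B$ and $H_L$ be the spans of the vectors $R^nb$ and $S^nl$. The spaces $H_B/(H_B\cap H_L^\perp)$ and $H_L/(H_L\cap H_B^\perp)$ are dual. The vectors $R^nb$ generate a lattice in the first, since they pair integrally with a spanning set of the second. In a basis of this lattice we obtain a triple. For $x\in H_L$, neither $W(x)$ nor the function $f_x$ on $\Omega$ is changed. The two sets $\cE(L)$ correspond bijectively: both are parametrized by the eventually periodic words, and in the quotient the parametrization is injective by Lemma \ref{lemcycles}(i). So our results cover the setting of \cite{DuJo06}. Integer frequencies always refer to these coordinates.
\end{remark}

\section{\label{Setup}Setup}

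Let $\chi_z(b)=e(-b\cdot z)$, a function on $B$. For real $x$, the functions $\chi_{\tau_lx}$, $l\in L$, form an ONB for the uniform measure on $B$. Expanding in the conjugate of the basis with $x=0$ gives
\begin{equation}\label{eqexpand}
\chi_{S^{-1}z}=\sum_{l\in L}m(\tau_lz)\chi_{-S^{-1}l},\qquad z\in\bc^d.
\end{equation}
We say that $l$ is \emph{allowed} on a set $X\subset\bc^d$ if $m\circ\tau_l$ does not vanish identically on $X$. A set $M$ is \emph{invariant} if $x\in M$ and $m(\tau_lx)\neq0$ imply $\tau_lx\in M$.

\begin{lemma}\label{lemallowed}
If $V$ is an $S$-invariant subspace, the number of digits allowed on $x+V$ is at least the number of $V^\perp$-blocks.
\end{lemma}

\begin{proof}
The functions $\chi_v$, $v\in V$, span the functions constant on $V^\perp$-blocks, because distinct characters of $V$ are linearly independent. Apply \eqref{eqexpand} to $z\in x+V$.
\end{proof}

Define $T_lf=f_{-l}\cdot(f\circ\sigma)$ on $\cH$. Then $T_l^*f(\omega)=N^{-1}\sum_bf_l(b\omega)f(b\omega)$. For each $\omega$ the matrix $N^{-1/2}(f_l(b\omega))_{l,b}$ is unitary, so the $T_l$ are isometries whose ranges are orthogonal and span $\cH$. From $\pi(b\omega)=R^{-1}(b+\pi(\omega))$ we get
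\begin{equation}\label{eqT}
T_l^*f_z=m(\tau_lz)f_{\tau_lz},\qquad T_lf_z=e(z\cdot\omega_1)f_{Sz-l}.
\end{equation}
The operators $T_w=T_{w_0}\cdots T_{w_{n-1}}$, $w\in L^n$, are the isometries of the $n$-th iterate. We write $T_w^*f_z=m_w(z)f_{\tau_wz}$. A closed subspace is \emph{reducing} if it is invariant under all $T_l$ and $T_l^*$. The Ruelle operator is
$$R_Wh(x)=\sum_{l\in L}W(\tau_lx)h(\tau_lx).$$
It satisfies $R_W1=1$, and $h$ is \emph{harmonic} if $R_Wh=h$. If $\Pi$ is the projection onto a reducing subspace, then $x\mapsto\|\Pi f_x\|^2$ is continuous and harmonic, by \eqref{eqT}.

\begin{lemma}\label{lemorth}
If $M,M'\subset\br^d$ are disjoint closed invariant sets, $\cH(M)\perp\cH(M')$.
\end{lemma}

\begin{proof}
For $x\in M$ and $x'\in M'$ we have $\langle f_x,f_{x'}\rangle=\sum_{w\in L^n}\langle T_w^*f_x,T_w^*f_{x'}\rangle$. A non-zero term requires $\tau_wx\in M$ and $\tau_wx'\in M'$. These points lie in a fixed ball and differ by $S^{-n}(x-x')$, so this is impossible for large $n$.
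\end{proof}

\begin{lemma}\label{lemreducing}
Every non-zero reducing subspace contains $f_x$ for some $x\in\br^d$.
\end{lemma}

\begin{proof}
Let $\Pi$ be the projection and $h(x)=\|\Pi f_x\|^2$. By Lemma \ref{lemoverlap}, $h\not\equiv0$. Take a closed ball, mapped into itself by all $\tau_l$, on which $a=\max h>0$. The points of the ball where $h=a$ form an invariant set. Let $x$ be one of them. If $g$ depends only on $\omega_1,\dots,\omega_n$, then $T_w^*(gf_x)\in\bc f_{\tau_wx}$ for $w\in L^n$. Therefore
$$\|\Pi f_x-gf_x\|^2\geq\sum_{w\in L^n}|m_w(x)|^2\operatorname{dist}(\Pi f_{\tau_wx},\bc f_{\tau_wx})^2=a-a^2.$$
The left side can be made arbitrarily small, so $a=1$.
\end{proof}

\begin{lemma}\label{lemE}
The set $E_0(L)$ is closed and invariant, and $\cH(E_0(L))$ is reducing. For each periodic $c$, the family $(f_x)_{x\in E_c(L)}$ is orthonormal.
\end{lemma}

\begin{proof}
Let $x\in E_0(L)$, and let $l$ be the digit with $\tau_lx\in E_0(L)$. Then $m(\tau_lx)=1$, so $m(\tau_{l'}x)=0$ for $l'\neq l$. Also $T_{l'}f_x=f_{Sx-l'}$ for all $l'$. This gives the first statement, and shows that $f_x\in T_w\cH$ for each prefix $w$ of the word that keeps $x$ in $E_0(L)$. Distinct points have distinct words, since $\bigcap_nS^n\bz^d=\{0\}$. So their exponentials are orthogonal. The case of general $c$ follows from Lemma \ref{lemcycles}(iii).
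\end{proof}

\section{From cycles to block cycles}

Let $\cP$ be a partition of $B$. Let $\Delta_\cP$ be the group generated by the vectors $R^n(b-b')$, where $n\geq0$ and $b,b'$ lie in the same block of $\cP$. Put
$$U_\cP=\operatorname{span}\Delta_\cP,\qquad V_\cP=U_\cP^\perp,\qquad\Gamma_\cP=\{x\in\br^d\mid \delta\cdot x\in\bz\text{ for all }\delta\in\Delta_\cP\}.$$
The components of the closed group $\Gamma_\cP$ are cosets of $V_\cP$. We regard them as the vertices of a directed graph, with an edge labelled $l$ from $y$ to $\tau_ly$ whenever $\tau_ly\subset\Gamma_\cP$.

\begin{definition}
A $\cP$\emph{-cycle} is the union of a finite, non-empty, strongly connected set of vertices, each of which sends at least $\#\cP$ edges into the set. A \emph{block cycle} is a $\cP$-cycle for some $\cP$.
\end{definition}

For $\cP=\{B\}$ we have $\Gamma_\cP=\bz^d$, and the $\cP$-cycles are the $W$-cycles. For the partition into singletons, the only $\cP$-cycle is $\br^d$. Each vertex of a block cycle lies on a loop, and so meets $X_L$. Only finitely many vertices meet a ball containing $X_L$. Thus there are finitely many block cycles, and a finite computation lists them.

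\begin{lemma}\label{lemblock}
Let $Y$ be a $\cP$-cycle, $U=U_\cP$ and $V=V_\cP$.
\begin{enumerate}
\item[(i)] Exactly $\#\cP$ edges leave each vertex of $Y$, the set $Y$ is invariant, and all blocks of $\cP$ have the same size.
\item[(ii)] If $w,w'\in L^n$ label paths from the same vertex of $Y$, then $l_w-l_{w'}\in V_\bz+S^n\bz^d$.
\item[(iii)] $U$ is regular, and the blocks of $\cP$ are the $U$-blocks.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $x$ lie in the vertex $y$. The functions $\chi_{\tau_lx}$, for the labels $l$ of edges leaving $y$, are orthonormal and constant on blocks. So there are exactly $\#\cP$ of them, and they span the functions constant on blocks. Every other $\chi_{\tau_lx}$ is orthogonal to $1$, that is, $m(\tau_lx)=0$. Parseval's identity for the indicator of a block of size $s$ reads $s/N=\#\cP\,(s/N)^2$.

(ii) Extend both paths to loops at $y$, and repeat the loops until they have equal length. We get words $v,v'$ that begin with $w,w'$ and satisfy $\tau_vy=\tau_{v'}y$. Then $l_v-l_{v'}\in V_\bz$. Reduce modulo $S^n\bz^d$.

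(iii) Let $b-b'\in U+R\bz^d$. By (ii), the number $\zeta=e((b-b')\cdot\tau_lx)$ is the same for all edges leaving $y$. Hence $\varphi(b')=\zeta\varphi(b)$ for every $\varphi$ constant on blocks. So $b$ and $b'$ lie in one block, and $b-b'\in U$.
\end{proof}

We use the following facts; see \cite[Chapter 1]{Chi89}. The common zero set $Z$ of any family of entire functions is an analytic set, and its irreducible components form a locally finite family. An irreducible analytic set is connected, and its proper analytic subsets are nowhere dense in it. An irreducible analytic subset of $Z$ of dimension $\dim Z$ is a component.

\begin{proposition}\label{propstructure}
Suppose $R$ is nondegenerate. Let $K\subset\cH$ be a closed subspace with $T_l^*K\subset K$ for all $l$, and suppose that $Z=\{z\in\bc^d\mid f_z\in K\}$ is not empty. Then $Z$ is an invariant analytic set, and it contains a $\cP$-cycle for some $\cP$ with $\dim V_\cP=\dim_\bc Z$.
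\end{proposition}

\begin{proof}
The set $Z$ is the common zero set of the entire functions $\langle f_z,g\rangle$, $g\perp K$. It is invariant by \eqref{eqT}. Let $X$ be a component of maximal dimension. By \eqref{eqexpand}, some $l$ is allowed on $X$. For each such $l$, a dense subset of $X$ is mapped by $\tau_l$ into $Z$, so $\tau_lX$ is again a component of maximal dimension. All components reached from $X$ by such steps meet a fixed ball, so they are finite in number. Among them there is a family $\cX$ that is closed under allowed steps and strongly connected.

For $X\in\cX$ consider the closed group $G_X=\{v\in\br^d\mid X+v=X\}$. We have $G_{\tau_lX}=S^{-1}G_X$, so a loop gives $S^{-n}G_X=G_X$. The powers of $S^{-n}$ move each element of $G_X$ into its identity component, so $G_X$ is a subspace. By nondegeneracy it is $S$-invariant, and therefore independent of $X\in\cX$. Let $V$ be the span of its integer points. Then $V$ is rational and $S$-invariant. The loop argument of Lemma \ref{lemblock}(ii) gives
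\begin{equation}\label{eqcong}
l-l'\in V_\bz+S\bz^d\quad\text{if $l$ and $l'$ are allowed on the same }X\in\cX.
\end{equation}

Let $\cP$ be the partition of $B$ into classes modulo $V^\perp+R\bz^d$. If $l'$ is allowed on $X$ and $z\in X$, then \eqref{eqexpand} gives
$$\chi_{\tau_{l'}z}=\sum_{l\text{ allowed on }X}m(\tau_lz)\chi_{S^{-1}(l'-l)},$$
which is constant on the blocks of $\cP$ by \eqref{eqcong}. Every member of $\cX$ has the form $\tau_{l'}X$. So $\chi_z$ is constant on blocks for all $z\in\bigcup\cX$, and $S(\bigcup\cX)\subset\bigcup\cX+\bz^d$. It follows that $\delta\cdot z\in\bz$ for $\delta\in\Delta_\cP$ and $z\in\bigcup\cX$.

Each $X\in\cX$ contains a real point $x$, the fixed point of a loop. Then $x\in\Gamma_\cP$, and since $X$ is connected,
$$x+V\subset X\subset x+V_\cP^\bc,$$
where the superscript denotes complexification. In particular $U_\cP\subset V^\perp$. So $b-b'\in V^\perp+R\bz^d$ implies $b-b'\in U_\cP\subset V^\perp$. Thus $V^\perp$ and $U_\cP$ are both regular, and both have $\cP$ as their partition into blocks. By Lemma \ref{lemoverlap}, $f_v\in\cH(V)$ for all $v\in V_\cP^\bc$. Hence $f_{x+v}\in\cH(x+V)\subset K$. Therefore $x+V_\cP^\bc\subset Z$, and $X=x+V_\cP^\bc$.

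The sets $X\cap\br^d$, $X\in\cX$, are thus vertices of the graph of $\cP$. By Lemma \ref{lemallowed}, at least $\#\cP$ digits are allowed on each. So their union is a $\cP$-cycle.
\end{proof}

\begin{theorem}\label{thcriterion}
Let $(R,B,L)$ be a triple, and let $R^p$ be nondegenerate. Then $\Lambda_W(L)$ is a spectrum of $\mu$ if and only if every block cycle of $(R^p,B^{(p)},L^{(p)})$ contains a $W$-cycle of that triple.
\end{theorem}

\begin{proof}
By Lemma \ref{lemcycles}, iteration does not change $E_0=-\Lambda_W(L)$, so we may take $p=1$. An invariant set meets $E_0$ if and only if it contains a $W$-cycle. If a block cycle $Y$ contains none, then $\cH(Y)\perp\cH(E_0)$ by Lemma \ref{lemorth}, and $\Lambda_W(L)$ is incomplete.

Conversely, suppose that $\Lambda_W(L)$ is not a spectrum. By Lemma \ref{lemE}, $K=\cH(E_0)^\perp$ is a non-zero reducing subspace. Lemma \ref{lemreducing} and Proposition \ref{propstructure} give a block cycle $Y$ with $\cH(Y)\subset K$, and $Y$ cannot meet $E_0$.
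\end{proof}

\begin{remark}\label{remTZ}
Condition (TZ) requires in particular that, if $x\in X_L$ is on no cycle, then $W(\tau_wx)\neq0$ for all long words $w$. This excludes every $\cP$-cycle $Y$ with $1<\#\cP<N^p$. Indeed, two different loops of equal length generate an uncountable subset of $Y\cap X_L$, and from every point of $Y$ some transition has weight zero. So under (TZ) the only block cycles are the $W$-cycles and $\br^d$. When $0\in L$, we recover \cite[Theorem 8.4]{DuJo06}.
\end{remark}

\begin{corollary}
If $N$ is prime and $R$ is nondegenerate \textup{(}for instance scalar\textup{)}, then $\Lambda_W(L)$ is a spectrum for every dual digit set $L$ containing $0$.
\end{corollary}

\begin{proof}
By Lemma \ref{lemblock}(i), only the two trivial partitions have block cycles.
\end{proof}

\begin{theorem}\label{thharmonic}
Suppose $R$ is nondegenerate, and let $k$ be the largest number of pairwise disjoint block cycles. Then $\dim\{h\in C(X_L)\mid R_Wh=h\}=k$. Moreover $\cH$ has exactly $k$ minimal non-zero reducing subspaces, and is their orthogonal sum.
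\end{theorem}

\begin{proof}
Every non-empty closed invariant set meets $X_L$, and so contains a minimal non-empty compact invariant set $M\subset X_L$. Distinct minimal sets are disjoint. Proposition \ref{propstructure}, with $K=\cH(M)$, gives a block cycle $Y_M$ with $\cH(Y_M)\subset\cH(M)$. These are pairwise disjoint by Lemma \ref{lemorth}. Conversely, disjoint block cycles contain distinct minimal sets. So there are exactly $k$ minimal sets.

Let $\cH_M$ be the closed span of the spaces $T_w\cH(M)$. Since $T_l^*\cH(M)\subset\cH(M)$, the spaces $\cH_M$ are reducing and mutually orthogonal. If $K\neq0$ is reducing, the closed invariant set $\{x\in\br^d\mid f_x\in K\}$ is non-empty by Lemma \ref{lemreducing}, so $K$ contains some $\cH_M$. This proves the second statement.

The harmonic function attached to $\cH_M$ is $1$ on $M$ and $0$ on the other minimal sets, so the dimension is at least $k$. If $h$ is real, continuous and harmonic, the points of a compact invariant set at which $h$ is largest form an invariant set. Thus $h$ is constant on each $M$, and takes its extreme values over $X_L$ on minimal sets. So $h$ is determined by $k$ numbers.
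\end{proof}

\section{The case of tiles in the fibers}

We now prepare the construction of $L'$, which is by induction on $d$. We allow $d=0$, with $B=L=\{0\}$.

For a rational $R$-invariant subspace $U$ with $V=U^\perp$, put $\ind U=|\det(R|_U)|$. The groups $U_\bz/RU_\bz$ and $\bz^d/(V_\bz+S\bz^d)$ have this order, and they are dual under $(u,k)\mapsto e(u\cdot S^{-1}k)$. A $U$-block has at most $\ind U$ elements. We call $U$ \emph{full} if every $U$-block has exactly $\ind U$ elements, or equivalently if
\begin{equation}\label{eqfull}
U_\bz+B\subset B+RU_\bz.
\end{equation}
A full subspace is regular. Indeed, if $b\in b'+u+R\bz^d$ with $u\in U$, then $u\in U_\bz$ and $b'+u\in b''+RU_\bz$ for some $b''\in B$; necessarily $b''=b$.

Let $\cF$ be the family of subspaces that are full for the $p$-th iterate.

\begin{lemma}\label{lemfull}
The family $\cF$ is closed under intersections, sums, and $U\mapsto R^{-1}U$. An $R$-invariant member of $\cF$ is full for $(R,B)$.
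\end{lemma}

\begin{proof}
For sums and intersections we may take $p=1$. In the relation $u+b=b'+Ru'$, the vectors $b'$ and $u'$ are determined by $u$ and $b$. This settles intersections. If $U,U'$ are full, the $R$-invariant lattice $G=U_\bz+U_\bz'$ in $U+U'$ satisfies $G+B\subset B+RG$. So each $(U+U')$-block has at least $[G:RG]=\ind(U+U')$ elements.

Now let $U\in\cF$ and $U'=R^{-1}U=R^{p-1}U$. With $B^{(0)}=\{0\}$, put
$$G=\{k\in\bz^d\mid k+B^{(p-1)}\subset B^{(p-1)}+R^{p-1}U_\bz\}.$$
This set is closed under addition and stays within bounded distance of $U'$, so $G\subset U'_\bz$. For $u\in U_\bz$, $b\in B$ and $\beta\in B^{(p-1)}$, fullness gives $u+b+R\beta\in b'+RB^{(p-1)}+R^pU_\bz$, where $b'\in B$ does not depend on $\beta$. Thus $u+b\in b'+RG$. Taking $u=Rk$ with $k\in U'_\bz$ shows that $G=U'_\bz$. We obtain
$$U_\bz+B\subset B+RU'_\bz,\qquad U'_\bz+B^{(p-1)}\subset B^{(p-1)}+R^{p-1}U_\bz.$$
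The first inclusion is \eqref{eqfull} when $U'=U$. The second followed by the first gives $U'_\bz+B^{(p)}\subset B^{(p)}+R^pU'_\bz$.
\end{proof}

Let $U$ be full for $(R,B)$, and $V=U^\perp$. We get a quotient pair $(\bar R,\bar B)$ on $\br^d/U$, whose frequency space is $V$, with the lattice $V_\bz$. The blocks have equal size, so the measure of this pair is the image of $\mu$. Its Hilbert space is $\cH(V)$.

\begin{lemma}\label{lemquotient}
The pair $(\bar R,\bar B)$ has a dual digit set. If $L_1\subset V_\bz$ is any such set, and $L_2$ is a complete set of representatives of $\bz^d/(V_\bz+S\bz^d)$, then $L_1+L_2$ is a dual digit set for $(R,B)$.
\end{lemma}

\begin{proof}
Some class modulo $V_\bz+S\bz^d$ contains at least $N/\ind U=\#\bar B$ elements of $L$. Subtract one of them, and move the differences into $V_\bz$ modulo $S\bz^d$. The resulting functions $\chi_{S^{-1}v}$ are orthogonal on $B$, hence on $\bar B$. This proves the first statement.

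Let $k$ be the difference of two distinct elements of $L_1+L_2$. If their $L_2$-parts agree, then $m(S^{-1}k)=0$ by the choice of $L_1$. Otherwise $S^{-1}k$ defines a non-trivial character of $U_\bz/RU_\bz$, and $\chi_{S^{-1}k}$ has sum zero on each block.
\end{proof}

\begin{proposition}\label{propfibers}
Suppose $\cF\neq\{0\}$. Let $U$ be the sum of the minimal non-zero members of $\cF$, let $V=U^\perp$, and let $\Gamma=\Gamma_\cP$, where $\cP$ is the partition of $B$ into $U$-blocks. Then $U$ is full for $(R,B)$, the group $\Gamma/(V+\bz^d)$ is finite, $S$ permutes its elements, and
$$\cH=\bigoplus_{y\in\Gamma/V}\cH(y).$$
\end{proposition}

\begin{proof}
By Lemma \ref{lemfull}, $R$ permutes $\cF$, so $U$ is $R$-invariant and full. Write $\Delta=\Delta_\cP$. A block, translated to contain $0$, consists of $\ind U$ elements of $\Delta$ that are incongruent modulo $R\Delta$. Since $[\Delta:R\Delta]=\ind U_\cP$ and $R$ is expansive, $U_\cP=U$, and the block represents all of $\Delta/R\Delta$. It also represents $U_\bz/RU_\bz$. So $R$ is surjective on the finite group $U_\bz/\Delta$, and $S$ is bijective on its dual $\Gamma/(V+\bz^d)$.

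Summing over each block shows that $m=0$ on $S^{-1}\Gamma\setminus\Gamma$. Hence $\Gamma$ is invariant. For $x\in\Gamma\setminus V$ the sequence $S^{-n}x$ must leave $\Gamma$, so $\langle f_x,1\rangle=\prod_{n\geq1}m(S^{-n}x)=0$. Thus the spaces $\cH(y)$ are orthogonal. For $x\in\Gamma$ the function $e(x\cdot\omega_1)$ lies in $\cH(V)$ by Lemma \ref{lemoverlap}, so $T_lf_x\in\cH(Sx-l+V)$. Therefore $\cH(\Gamma)$ is reducing.

Suppose that $K=\cH(\Gamma)^\perp\neq0$. By \eqref{eqdigits}, iteration does not change $\Delta$, so we may take $p=1$. Let $Z$ be as in Proposition \ref{propstructure}. It is non-empty by Lemma \ref{lemreducing}, and it satisfies $Z+\Gamma=Z$ and $Z\cap\Gamma=\emptyset$. It contains a $\cP'$-cycle $Y$ such that $V'=V_{\cP'}$ has dimension $\dim Z$. Put $U'=U_{\cP'}$. If a real affine subspace lies in $Z$, so does its complexification. This has two consequences. First, $Y+V\subset Z$ forces $V\subset V'$, that is, $U'\subset U$. Second, the real cosets of $V'$ in $Z$ form a locally finite family, so their image $\Sigma$ in $\br^d/(V'+\bz^d)$ is finite.

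We claim that $U'$ is full. If $l$ is allowed on a real coset $y\subset Z$ of $V'$, then $\tau_ly\subset Z$. So every point of $\Sigma$ has an $S$-preimage in $\Sigma$, and exactly one because $\Sigma$ is finite. Fix such a coset $y$. It follows that all vectors $k+l$, with $k\in\bz^d$ and $l$ allowed on $y+k$, are congruent modulo $V'_\bz+S\bz^d$. As $k$ is arbitrary, Lemma \ref{lemallowed} shows that every class modulo $V'_\bz+S\bz^d$ contains at least $\#\cP'$ elements of $L$. Thus $N\geq\#\cP'\cdot\ind U'$. Since there are $\#\cP'$ blocks for $U'$, the claim follows.

Choose $U''\in\cF$ maximal subject to $U''\subset U$ and $U'\cap U''=0$. A minimal non-zero member of $\cF$ that is not contained in $U'+U''$ meets it trivially, and could be added to $U''$. So $U=U'\oplus U''$. The $U$-block of a digit $b$ is a union of $\ind U''$ blocks for $U'$. The $\ind U''$ elements of the $U''$-block of $b$ lie in different ones, and so meet them all. Hence, if $b-b'\in U$, there is $b''\in B$ with $b-b''\in U''$ and $b''-b'\in U'$. This gives $\Delta\subset\Delta_{\cP'}+U''$.

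Since $U'\cap U''=0$, every coset of $V'$ contains a vector orthogonal to $U''$. Such a vector in $Y$ belongs to $\Gamma$. This contradicts $Z\cap\Gamma=\emptyset$.
\end{proof}

\section{Perturbing the dual digits}

In this section $d\geq1$, $\cF=\{0\}$ and $0\in L$. We shall move the digits of $L$ within their residue classes so as to destroy all non-trivial block cycles.

Let $\hat Z=\varprojlim\bz^d/S^n\bz^d$. Let $\mathcal G$ be the compact space of families $g=(g_l)_{l\in L}$ with $g_0=0$ and $g_l\in l+S\hat Z$. The integer families are dense in $\mathcal G$, and each of them is a dual digit set. For any family and any word $w$, write $g_w=\sum_jS^jg_{w_j}$.

Let $\cU$ be the finite set of subspaces $U_\cP\neq0,\br^d$ given by the partitions $\cP$ of $B^{(p)}$ for the $p$-th iterate. Fix $U\in\cU$. Put $V=U^\perp$ and $A=\bz^d/V_\bz$, let $Q$ be the map induced by $S^p$ on $A$, and let $\hat A=\varprojlim A/Q^nA$. This compact group is a quotient of $\hat Z$, and we use the same letters for elements and their images. Let $r$ be the number of $U$-blocks in $B^{(p)}$. Since $U\neq\br^d$ and $U\notin\cF$,
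\begin{equation}\label{eqr}
r\geq2,\qquad N^p<r\,[A:QA].
\end{equation}

Say that $w\in L^{pn}$ is \emph{admissible} at $y\in\hat A$ if $y+g_w\in Q^n\hat A$. It then \emph{leads to} $Q^{-n}(y+g_w)$. A concatenation $ww'$ is admissible at $y$ exactly when $w$ is, and $w'$ is admissible at the point to which $w$ leads. At most $r$ words of length $p$ are admissible at a point. To see this we may take $g$ integral; if $w'$ is one such word, the functions $\chi_{S^{-p}(g_w-g_{w'})}$ on $B^{(p)}$ are orthogonal and constant on $U$-blocks.

So at most $r^n$ words of length $pn$ are admissible at $y$. Let $C_n(g)$ be the set of $y$ at which this bound is attained, and $C(g)=\bigcap_nC_n(g)$. If $y\in C_{n+k}(g)$, then $y\in C_n(g)$, and each admissible word of length $pn$ leads into $C_k(g)$. The set $C_n(g)$ depends only on $g$ modulo $S^{pn}$, and is a union of at most $N^{pn}/r^n$ cosets of $Q^n\hat A$. By \eqref{eqr}, the closed set $C(g)$ has Haar measure zero.

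We call $g$ \emph{good for} $U$ if $C(g)=\emptyset$, and \emph{good} if it is good for all $U\in\cU$.

\begin{lemma}\label{lemdense}
The good families form an open dense subset of $\mathcal G$.
\end{lemma}

\begin{proof}
As $\cU$ is finite, we may fix $U$. By compactness, $C(g)=\emptyset$ if and only if some $C_n(g)$ is empty, which is an open condition. For density, let $g$ be integral.

The vectors $Q^{-n}g_w$, $w\in L^{pn}$, lie in a bounded subset of $\br^d/V$ that does not depend on $n$. For words admissible at the same point, these vectors differ by elements of the lattice $A$. So such words give a bounded number of values $g_w\in A$. Since $r\geq2$, we can fix $k$ with this property: at every $y\in C_k(g)$ there are admissible words $u\neq u'$ in $L^{pk}$ with $g_u=g_{u'}$ in $A$.

Fix representatives of $A/QA$, including $0$. Each $x\in\hat A$ has a unique expansion $\sum_{i\geq0}Q^ix_i$ in these digits. Call $x$ \emph{disjunctive} if every finite string of digits occurs in its expansion. Almost every $x$ is disjunctive. We choose $\kappa\in\hat Z^L$, with $\kappa_0=0$, such that
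$$\kappa_{u'}-\kappa_u\in\hat A\quad\text{is disjunctive for all }u\neq u'\text{ in }L^{pk}.$$
Almost every $\kappa$ will do. Indeed, at the first position $j$ where $u$ and $u'$ differ, one of them has a letter $l\neq0$. The coefficient of $\kappa_l$ is then $\pm S^j(I+SP(S))$ for an integer polynomial $P$, and $I+SP(S)$ is invertible on $\hat Z$. So the homomorphism $\kappa\mapsto\kappa_{u'}-\kappa_u$ has open image, and pulls null sets back to null sets.

Put $g^n=g+S^{pkn}\kappa$, so that $g^n\to g$. We show that $g^n$ is good for $U$ when $n$ is large. Suppose instead that, for infinitely many $n$, there is $y\in C(g^n)$. The families $g$ and $g^n$ have the same admissible words of length $pkn$, so $C(g^n)\subset C_{kn}(g)$. Starting at $y$ and using $g$, choose successively $n$ pairs $u_j\neq u_j'$, $0\leq j<n$, as in the definition of $k$. The two words of a pair lead to the same point. Thus $u_0\dots u_{n-1}$ is admissible at $y$, and stays so if one $u_j$ is replaced by $u_j'$. For the family $g^n$, these words lead to points
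$$z\quad\text{and}\quad z+Q^{kj}(\kappa_{u_j'}-\kappa_{u_j}),\qquad 0\leq j<n,$$
all of which lie in $C(g^n)\subset C_{kn}(g)$. Let $n\to\infty$ along a subsequence on which $z$ converges and each pair $(u_j,u_j')$ is eventually constant. One pair occurs for infinitely many $j$. We obtain $z\in\hat A$, a disjunctive $\phi$, and an infinite set $J\subset\bn$ with
\begin{equation}\label{eqJ}
z+Q^j\phi\in C(g),\qquad j\in J.
\end{equation}

Let $\theta$ be the shift on digit expansions. There is a finite set $D\subset A$ such that $x+x'\in C(g)$ implies $\theta^tx+\theta^tx'\in C(g)+D$ for all $t$. Indeed, a word $w\in L^{pt}$ admissible at $x+x'$ leads to a point of $C(g)$. This point differs from $\theta^tx+\theta^tx'$ by $Q^{-t}(g_w+\sum_{i<t}Q^i(x_i+x_i'))$, an element of $A$ of bounded size. So \eqref{eqJ} gives
$$\theta^tz+\theta^{t-j}\phi\in C(g)+D,\qquad j\in J,\ t\geq j.$$
The set $C(g)+D$ is closed and null, so it misses a coset of some $Q^s\hat A$. Choose $[A:Q^sA]$ elements $j\in J$ at mutual distance at least $s$. Since $\phi$ is disjunctive, there is $t$, at least as large as all of them, such that the corresponding points $\theta^{t-j}\phi$ represent all cosets of $Q^s\hat A$. This is a contradiction.
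\end{proof}

\begin{lemma}\label{lemgood}
Let $L'$ be a good integer family, and let $c$ be periodic. If $E_c(L')\neq\emptyset$, then $(f_x)_{x\in E_c(L')}$ is an ONB of $\cH$.
\end{lemma}

\begin{proof}
Choose a multiple $q$ of $p$ with $S^qc\equiv c$, and consider the triple $(R^q,B^{(q)},L'^{(q)}+c-S^qc)$. It has a $W$-cycle, by Lemma \ref{lemcycles}. By that lemma and Theorem \ref{thcriterion}, it suffices to show that its only block cycles are the $W$-cycles and $\br^d$.

Suppose there is another $\cP$-cycle. By Lemma \ref{lemblock}(iii), $U=U_\cP$ is neither $0$ nor $\br^d$, and it is regular for the $q$-th iterate. It is $R^p$-invariant by nondegeneracy. Since $R^{q-p}B^{(p)}\subset B^{(q)}$, it is regular for the $p$-th iterate too. Now \eqref{eqdigits}, applied to the $p$-th iterate, shows that $U\in\cU$ and $\#\cP=r^{q/p}$. From a vertex of the $\cP$-cycle there start $r^{jq/p}$ paths of length $j$. By Lemma \ref{lemblock}(ii), their words are all admissible at one point of $\hat A$. Hence $C_{jq/p}(L')\neq\emptyset$ for all $j$, and $L'$ is not good.
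\end{proof}

It remains to create cycles in prescribed cosets.

\begin{proposition}\label{propbase}
Let $P\subset\bt^d$ be a finite set of periodic points. There is a dual digit set $L'\ni0$ such that $(f_x)_{x\in E_c(L')}$ is an ONB of $\cH$ for every $c\in P$.
\end{proposition}

\begin{proof}
By Lemma \ref{lemdense} there is a good integer family $g$. Choose $q$ such that $S^q$ fixes each point of $P$, and every family congruent to $g$ modulo $S^q$ is good. Consider the finite group $G=\bz^d/(S^q-I)\bz^d$.

For each prime $\ell$, the $N-1$ non-zero elements of $B$ generate $(\bz/\ell\bz)^d$ under $R$. Over a field a matrix is similar to its transpose, so $(\bz/\ell\bz)^d$ also has $N-1$ generators under $S$. By the Chinese remainder theorem there are $a_l\in\bz^d$, $l\in L$, with $a_0=0$, that are such generators for every prime dividing $\#G$. Then the vectors $S^ja_l$, $0\leq j<q$, generate $G$.

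Put $g_l'=g_l+S^q(a_l-g_l)$, so that $g'_l=a_l$ in $G$. The set $\{g'_v\mid v\in L^q\}$ contains $0$ and generates $G$, and $S^q$ acts trivially on $G$. So, with $n=\#G$, the vectors $g_w'$, $w\in L^{qn}$, represent all of $G$. Define
$$L'=\{\Theta g'_l\mid l\in L\},\qquad \Theta=I+S^q+\dots+S^{q(n-1)}.$$
This family is congruent to $g$ modulo $S^q$, so it is good. In its IFS, the fixed point of the word $w\in L^{qn}$ is
$$(S^{qn}-I)^{-1}\Theta g_w'=(S^q-I)^{-1}g_w'.$$
These points represent all fixed points of $S^q$ in $\bt^d$. Hence $E_c(L')\neq\emptyset$ for $c\in P$, and Lemma \ref{lemgood} applies.
\end{proof}

\section{Self-replicating spectra}

\begin{theorem}\label{thmain}
Let $(R,B,L)$ be any triple. There are a dual digit set $L'\ni0$ for $(R,B)$ and a finite family of cycles of the system $x\mapsto S^{-1}(x+l)$, $l\in L'$, which includes all its $W$-cycles, such that:
\begin{enumerate}
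\item[(i)] the set $\Lambda=S\Lambda+L'$ generated by this family is a spectrum of $\mu$;
\item[(ii)] the exponentials with frequencies in $\Lambda_W(L')$ form an ONB for the closed span in $L^2(\mu)$ of all exponentials with integer frequencies.
\end{enumerate}
\end{theorem}

\begin{proof}
We prove two statements by induction on $d$.
\begin{enumerate}
\item[(A)] There is a finite set $F\subset\bt^d$ with $0\in F$, $SF=F$ and $\cH=\bigoplus_{c\in F}\cH(c+\bz^d)$.
\item[(B)] For each finite set $P\subset\bt^d$ of periodic points, there is a dual digit set $L'\ni0$ with $\cH(E_c(L'))=\cH(c+\bz^d)$ for all $c\in P$.
\end{enumerate}
They imply the theorem. Take $P=F$ and the cycles in $F+\bz^d$, and apply Lemmas \ref{lemcycles}(ii) and \ref{lemE}.

Both statements are trivial for $d=0$. If $\cF=\{0\}$, we translate $L$ so that it contains $0$; they then follow from Proposition \ref{propbase}, with $F=\{0\}$. Otherwise take $U$, $V$ and $\Gamma$ from Proposition \ref{propfibers}. By Lemma \ref{lemquotient}, the induction hypothesis applies to the quotient pair. Its torus of frequencies is $V/V_\bz\subset\bt^d$.

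(A) Suppose the class of $x\in\Gamma$ has period $q$ in $\Gamma/(V+\bz^d)$, say $(S^q-I)x\in v+\bz^d$ with $v\in V$. Then $x-(S^q-I)^{-1}v$ is in the same class, and has period $q$ in $\bt^d$. Doing this for each orbit, we get a set $F_0\subset\bt^d$ of representatives of $\Gamma/(V+\bz^d)$ with $0\in F_0$ and $SF_0=F_0$. By induction, $\cH(V)=\bigoplus_{c'\in F_1}\cH(c'+V_\bz)$ with $0\in F_1=SF_1$. Multiplication by a real exponential is unitary, so Proposition \ref{propfibers} gives
$$\cH=\bigoplus_{c\in F_0}\ \bigoplus_{k\in\bz^d/V_\bz}\ \bigoplus_{c'\in F_1}\cH(c+k+c'+V_\bz)=\bigoplus_{c\in F_0,\,c'\in F_1}\cH(c+c'+\bz^d).$$
We take $F=F_0+F_1$.

(B) Fix $L_2\ni0$ as in Lemma \ref{lemquotient}. Let $c\in P$ and $S^qc\equiv c$, and consider the cosets $y$ of $V$ that meet $c+\bz^d$. The set $L_2^{(q)}$ is a complete set of representatives of $\bz^d/(V_\bz+S^q\bz^d)$. So for each $y$ there is exactly one $w\in L_2^q$ such that $\tau_wy$ is again such a coset. This defines a self-map of a discrete subset of $\br^d/V$, all of whose orbits end up in a fixed bounded set. So there are finitely many periodic cosets, and every coset is carried to one of them.

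A periodic coset $y$ contains the fixed point $x_y$ of the word that returns it to itself. For any other $y$, take the word $w$ that first carries it to a periodic coset, and put $x_y=\tau_w^{-1}x_{\tau_wy}$. Then $x_y\in y\cap\cE(L_2)$. Modulo $\bz^d$, the points $x_y$ lie in finitely many periodic orbits of $S$. Write
$$y\cap(c+\bz^d)=x_y+c_y+V_\bz,\qquad c_y\in V.$$
Since $c_y\equiv c-x_y$, the classes of the $c_y$, for all $c\in P$ and all $y$, form a finite set $P_1$ of periodic points of $V/V_\bz$.

Apply (B) to the quotient pair and $P_1$, to get $L_1\ni0$. Then $L'=L_1+L_2$ is a dual digit set by Lemma \ref{lemquotient}. By \eqref{eqadd}, $E_c(L')$ contains $x_y+E_{c_y}(L_1)$, and
$$\cH(x_y+E_{c_y}(L_1))=\cH(x_y+c_y+V_\bz)=\cH(y\cap(c+\bz^d)).$$
Letting $y$ vary gives $\cH(E_c(L'))=\cH(c+\bz^d)$.
\end{proof}

Theorem \ref{thmain} contains the spectrality theorem of \cite{DHL19}, which was not used in the proof. In the next corollary, the equivalence of (ii) and (iii) is also due to \cite{DHL19}.

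\begin{corollary}\label{corinteger}
For a triple $(R,B,L)$ the following are equivalent:
\begin{enumerate}
\item[(i)] $\Lambda_W(L')$ is a spectrum of $\mu$ for some dual digit set $L'\ni0$;
\item[(ii)] $\mu$ has a spectrum contained in $\bz^d$;
\item[(iii)] $\hat\mu$ does not vanish identically on any coset of $\bz^d$.
\end{enumerate}
\end{corollary}

\begin{proof}
Clearly (i) implies (ii), and (ii) implies (iii). In (A), $\hat\mu$ vanishes on $c+\bz^d$ for each $c\in F\setminus\{0\}$. So (iii) forces $F=\{0\}$, and (i) follows.
\end{proof}

\section{Examples in the plane}

\begin{example}
Take the system of \cite[Example 9.1]{DuJo06}:
$$R=\begin{pmatrix}2&1\\0&2\end{pmatrix},\qquad B=\{0,3\}\times\{0,1\},\qquad L=\{0,1\}^2.$$
There the dimension of the space of continuous harmonic functions was shown to be finite and larger than $4$. The $W$-cycles are the fixed points $(0,0)$, $(0,1)$, $(1,0)$ and $(1,-1)$. The only $R$-invariant line is $U=\br\times\{0\}$. By Lemma \ref{lemblock}(iii), its blocks form the only non-trivial partition to be examined. For it $\Gamma_\cP=\frac13\bz\times\br$, and the $\cP$-cycles are
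$$\{0\}\times\br,\qquad\{1\}\times\br,\qquad\{\tfrac13,\tfrac23\}\times\br.$$
Only the last contains no $W$-cycle. So $\Lambda_W(L)=\bz^2$ is incomplete, and by Theorem \ref{thharmonic} the dimension is exactly $5$.

The last block cycle contains the two-cycle $C=\{(\frac13,-\frac49),(\frac23,-\frac59)\}$. Together with the $W$-cycles, $C$ generates $\bz^2\cup(\bz^2-C)$. This set meets each component of $\Gamma_\cP$ in a translate of $\{0\}\times\bz$, and the quotient measure is Lebesgue measure on $[0,1]$. So it is a spectrum by Proposition \ref{propfibers}. Here one may take $L'=L$.
\end{example}

\begin{example}\label{exno}
In general $L$ has to be changed. Take
$$R=\begin{pmatrix}4&0\\0&2\end{pmatrix},\qquad B=\{0,1\}^2,\qquad L=\{(0,0),(2,0),(1,3),(3,7)\}.$$
This is a triple, since each non-zero difference in $L$ has odd second coordinate, or first coordinate $\pm2$. We claim that \emph{no spectrum $\Lambda$ of $\mu$ satisfies $S\Lambda+L\subset\Lambda$.}

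The measure $\mu$ is the product of the Cantor measure $\mu_1$ of $(4,\{0,1\})$ and Lebesgue measure on $[0,1]$. The zeroes of $\hat\mu_1$ are even integers. Suppose $\Lambda$ exists, and put $E=-\Lambda$. Any two points of $E$ differ by an even integer in the first coordinate, or by an integer in the second. If $(x,y)\in E$, then $E$ contains $(4x,2y)$ and $(4x-1,2y-3)$. Since $3x$ and $3x-1$ are not both even integers, $y\in\bz$. Hence each row $E(y)=\{x\mid(x,y)\in E\}$, $y\in\bz$, is a spectrum of $\mu_1$. It lies in a single class $c(y)\in\br/\bz$, and
\begin{gather*}
E(2)\supset4E(1)-\{0,2\},\qquad E(4)\supset4E(2)-\{0,2\},\\
E(1)\supset(4E(2)-1)\cup(4E(4)-3).
\end{gather*}
Thus $c(1)=16c(1)=64c(1)$. So $3c(1)=0$, and $c(1)=c(2)=c(4)$.

Apply \eqref{eqT} to the triples $(4,\{0,1\},\{0,2\})$ and $(4,\{0,1\},\{1,3\})$. The unimodular factor $e(x\omega_1)$ is the same for all $x$ in the three rows. So the three right-hand sides above are spectra of $\mu_1$, and the inclusions are equalities. Each point of these rows is therefore mapped by some $\tau_l$ to another such point. This gives a cycle in $\frac13\bz\times\{1,2,4\}$.

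On this cycle $u=3x$ is an integer in $[0,3]$. The digit with first coordinate $a$ sends $u$ to $(u+3a)/4$, which is an integer only if $a=u$. So the cycle uses a single digit, and is its fixed point. But the fixed points have second coordinate $0$, $3$ or $7$. This contradiction proves the claim.

The obstruction is the block cycle $\br\times\{1,2,4\}$. For $L'=\{0,2\}\times\{0,1\}$, the non-trivial block cycles are $\br\times\{0\}$, $\br\times\{1\}$ and $\{0\}\times\br$. Each contains one of the $W$-cycles $(0,0)$ and $(0,1)$. So $\Lambda_W(L')$ is a spectrum by Theorem \ref{thcriterion}, although (TZ) fails by Remark \ref{remTZ}.
\end{example}

\end{document}
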